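\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{densitytheorem}{Density Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hull}[1]{\langle #1\rangle}

\title{Definably linear groups of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

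\begin{document}

\maketitle

\section*{Introduction}

The Cherlin--Zilber conjecture predicts that every infinite simple group of
finite Morley rank is an algebraic group over an algebraically closed field;
see \cite{Tent} for a recent survey.  It is open even for {\em definably
linear} groups, that is, for definable subgroups of $\GL_n(K)$, where $K$ is a
field of finite Morley rank in some expansion of the language of rings.
Poizat settled this case in positive characteristic \cite{Po01}.  In
characteristic zero one expects a simple definable subgroup to be Zariski
closed, although the bad fields of \cite{BHMW} show that a definable subgroup
of a torus need not be.

Work in characteristic zero has mostly described what a counterexample would
look like.  Its elements are semisimple by \cite{Po01}, and its structure was
analyzed further by Mustafin \cite{Mu04}.  Borovik and Burdges proved that it
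has no involutions and that its Borel subgroups are self-normalizing
\cite{BB}.  Deloro and Wiscons later obtained the absence of involutions from a
more general geometric theorem \cite{DW}.  To our knowledge, the only type of
Zariski closure which has been excluded is $A_1$ \cite{Po01,MP06}.

Here we exclude all the classical types, as well as $G_2$.

\begin{densitytheorem}
Let $K$ be a field of finite Morley rank and characteristic zero, and let $H$
be an almost simple algebraic group over $K$ of type $A_r$, $B_r$, $C_r$,
$D_r$ or $G_2$.  Then $H$ has no proper definable Zariski dense subgroup.
\end{densitytheorem}

This leaves four types in which a simple counterexample could live.

\begin{maintheorem}
Let $K$ be a field of finite Morley rank and characteristic zero.  Suppose
that $G\leq\GL_n(K)$ is definable, infinite and simple, but not Zariski
closed.  Then every simple quotient of the Zariski closure of $G$ has type
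$F_4$, $E_6$, $E_7$ or $E_8$, and $\rk G$ is divisible by $13$, $13$, $19$ or
$31$ respectively.  In particular $n\geq 26$.
\end{maintheorem}

We do not settle these four types.  Our argument needs a nontrivial
representation with at most $2h-2$ distinct weights, where $h$ is the Coxeter
number, and they have none.  In degrees too small to accommodate them, we can
drop simplicity altogether.

\begin{maincorollary}
Let $K$ be as above and $n\leq 25$.  Then every connected definable subgroup of
$\GL_n(K)$ contains the derived group of its Zariski closure.
\end{maincorollary}

The proof makes no use of involutions, and its sources lie in the study of
growth in finite linear groups.  We start from the Larsen--Pink inequality
\cite{LP}, in the model theoretic form due to Hrushovski and Wagner \cite{HW}.
We then play the independence of the conjugacy classes of elements $t_ig$,
with the $t_i$ in a torus, against a linear relation among their traces.
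This idea is due to Helfgott \cite{He11} and Gill and Helfgott \cite{GH}, who
used it in $\SL_n(\mathbb{F}_p)$.  There the relation has just one term more
than the number of independent classes.  To handle longer relations, we
introduce a lattice of {\em tight} subfields, modelled on the coherent tuples
of Hrushovski \cite{Hr13} and Bays and Breuillard \cite{BaBr}.  The main point
is that this lattice is closed under intersections.  It therefore gives a
dimension function in which sums of independent traces stay bounded, and the
group configuration theorem turns that bound into a copy of the additive group
of $K$.

Section~\ref{sec:linear} proves the Larsen--Pink inequality and reduces all
three statements to Theorem~\ref{few_weights}.  Section~\ref{sec:tight}
develops tight fields.  Section~\ref{sec:weights} proves
Theorem~\ref{few_weights}.

\section{Definably linear groups}\label{sec:linear}

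In this section we fix our setting and carry out the reductions.

Throughout, $K$ is a field of finite Morley rank and characteristic zero.  It
is algebraically closed, and we identify algebraic groups with their
$K$-points.  We may assume that $K$ is highly saturated, and all parameter
sets are small.  We write $\rk(a/P)$ for the Morley rank of $\tp(a/P)$, and
$\dim(a/P)$ for the transcendence degree of $\mathbb{Q}(P,a)$ over
$\mathbb{Q}(P)$.  Both are additive.  {\em Independent} refers to Morley rank,
and {\em algebraically independent} to transcendence degree.  A variety $V$
has rank $\rk K\cdot\dim V$.  For this background see \cite{PoSG}.

\begin{fact}[{\cite[Chapter 3]{PoSG}}]\label{additive}
Every definable subgroup of $(K^j,+)$ is a $K$-subspace.
\end{fact}

\begin{fact}[{Poizat \cite[Theorem 3]{Po01}}]\label{semisimple}
A simple definable subgroup of $\GL_n(K)$ which is not Zariski closed consists
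of semisimple elements.
\end{fact}

Most of our work takes place in the following setting.

\begin{hypothesis}\label{dense}
$H$ is an almost simple algebraic group of dimension $d$, Lie rank $r$ and
Coxeter number $h$, so that $d=r(h+1)$.  The subgroup $G\leq H$ is definable,
connected and Zariski dense.  Parameters defining $G$ and $H$ are named, and
$\delta:=\rk G/d$.
\end{hypothesis}

If $M\prec K$ is a model, then $G(M)$ is Zariski dense in $H$ as well.  The
next lemma is a case of \cite{HW}.  We include a proof of the form we need.

\begin{lemma}[Larsen--Pink inequality]\label{LP}
Under Hypothesis~\ref{dense}, we have $\rk(a/P)\leq\delta\dim(a/P)$ for every
tuple $a$ from $G$ and every set $P$.  Hence $\rk(G\cap V)\leq\delta\dim V$
for every subvariety $V$ of $H$.
\end{lemma}

\begin{proof}
By additivity it suffices to treat single elements.  If $\dim(a/P)=0$ then
$\rk(a/P)=0$.  Otherwise the ratio $\rk(a/P)/\dim(a/P)$ takes one of finitely
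many values.  Let $\mu>0$ be the largest, and choose $a$ and $P$ attaining it
with $e:=\dim(a/P)$ maximal.  Let $M\supseteq P$ be a model independent from
$a$ over $P$.  Then $\rk(a/M)=\mu e$, which forces $\dim(a/M)=e$.  Let $V$ be
the locus of $a$ over $M$.  If $V=H$, then $\mu d\leq\rk G$ and we are done.
So suppose $V\neq H$.

There is some $\gamma\in G(M)$ with $\dim\overline{V\gamma V}>e$.  Indeed,
otherwise $v\gamma V=\overline{V\gamma V}=v'\gamma V$ for all $v,v'\in V$ and
$\gamma\in G(M)$.  The closed subgroup $\{s\in H: sV=V\}$ then contains every
$G(M)$-conjugate of the infinite set $V^{-1}V$, and so every $H$-conjugate.
As $H$ is almost simple, this subgroup is $H$, contradicting $V\neq H$.

Let $a'$ realize $\tp(a/M)$ independently from $a$.  As $\rk(a'/Ma)=\mu e$, we
have $\dim(a'/Ma)=e$.  So $(a,a')$ is Zariski generic in $V\times V$, and
$c:=a\gamma a'$ satisfies $\dim(c/M)>e$.  Now
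\[
\rk(c/M)=2\mu e-\rk(a/Mc)\geq\mu\bigl(2e-\dim(a/Mc)\bigr)=\mu\dim(c/M),
\]
contradicting the maximality of $e$.
\end{proof}

\begin{corollary}\label{centralizers}
Under Hypothesis~\ref{dense}, every $\gamma\in G$ satisfies
$\rk C_G(\gamma)=\delta\dim C_H(\gamma)$, and $C_G^\circ(\gamma)$ is Zariski
dense in $C_H^\circ(\gamma)$.
\end{corollary}

\begin{proof}
We have $\rk C_G(\gamma)\leq\delta\dim C_H(\gamma)$ and
$\rk\gamma^G\leq\delta\dim\gamma^H$.  In both cases the two sides add up to
$\delta d$, so both inequalities are equalities.  By Lemma~\ref{LP} again, the
closure of $C^\circ_G(\gamma)$ has dimension at least $\dim C_H(\gamma)$.
\end{proof}

Theorem~\ref{few_weights} below says that $G=H$ whenever $H$ is simply
connected and has a nontrivial representation with $N\leq 2h-2$ distinct
weights.  We now deduce the statements of the introduction from it.

\begin{proof}[Proof of the Density Theorem]
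Pull a definable dense subgroup back to the simply connected cover, and take
the connected component.  The result is still definable and dense, so we may
assume Hypothesis~\ref{dense} with $H$ simply connected.  The natural
representations, and the seven dimensional representation of $G_2$, give the
following values.
\[
\begin{array}{c|ccccc}
 & A_r\ (r\geq1) & B_r\ (r\geq2) & C_r\ (r\geq3) & D_r\ (r\geq4) & G_2\\
\hline
N & r+1 & 2r+1 & 2r & 2r & 7\\
2h-2 & 2r & 4r-2 & 4r-2 & 4r-6 & 10
\end{array}
\]
So Theorem~\ref{few_weights} applies in every case.
\end{proof}

A closed subgroup of $\GL_n(K)$ with a simple quotient of type $F_4$, $E_6$,
$E_7$ or $E_8$ contains an almost simple subgroup of that type, by the Levi
decomposition.  This forces $n\geq26$.

\begin{proof}[Proof of the Theorem]
The closure of $G$ is connected and nonsolvable, so it has a simple quotient.
Let $H$ be any such quotient.  As $G$ is simple, it embeds in $H$ as a dense
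subgroup.  By Fact~\ref{semisimple} its image consists of semisimple elements,
and so is proper.  By the Density Theorem, $H$ has type $F_4$, $E_6$, $E_7$ or
$E_8$.  Then $n\geq26$, and $h+1$ is $13$, $13$, $19$ or $31$ respectively.
By density, $G$ contains an element $\gamma$ which is regular in $H$.
Corollary~\ref{centralizers} gives $\rk G=(h+1)\rk C_G(\gamma)$.
\end{proof}

The same reasoning restricts the centralizers in the remaining cases.

\begin{proposition}\label{remaining}
Let $G$ be as in the Theorem, viewed inside a simple quotient $H$ of its
closure, and let $1\neq\gamma\in G$.  Then $C_H^\circ(\gamma)$ is a torus, or
its derived group has type $E_6$ or $E_7$.  If $H$ has type $F_4$ or $E_6$,
then $\gamma$ is regular.
\end{proposition}

\begin{proof}
The group $C_H^\circ(\gamma)$ is a proper reductive subgroup of maximal rank,
and $C_G^\circ(\gamma)$ is dense in it.  If it had a simple quotient of
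classical type or type $G_2$, then $C_G^\circ(\gamma)$ would map onto that
quotient, by the Density Theorem.  This is impossible, as $G$ consists of
semisimple elements.  The only nonempty proper closed subsystems of the root
system of $H$ with no component of those types are $E_6\subset E_7$ and
$E_6,E_7\subset E_8$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $G$ be connected and definable, with closure $\hat G$.  Let $R$ be the
largest connected Zariski closed subgroup contained in $G$.  It is normal in
$G$, and so in $\hat G$.  It suffices to show that $G/R$ is abelian, since its
closure $\hat G/R$ is then abelian too.

By Fact~\ref{additive}, a nontrivial unipotent element of $G/R$ would lie in a
one dimensional closed subgroup contained in $G/R$, against the choice of $R$.
So there are none, and every connected definable solvable subgroup of $G/R$ is
abelian.

Suppose that $G/R$ has a nonabelian connected definable subgroup, and take one
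of minimal rank, $G_1$.  It is nonsolvable, so its closure has a simple
quotient $H$.  As $n\leq25$, the Density Theorem applies to $H$, and $G_1$
maps onto $H$.  Consider the connected component of the preimage in $G_1$ of a
Borel subgroup of $H$.  It maps onto that Borel subgroup, so it is nonabelian,
and it has smaller rank than $G_1$.  This is a contradiction.
\end{proof}

\section{Tight fields}\label{sec:tight}

We now study the subfields for which the Larsen--Pink inequality is sharp.
Hypothesis~\ref{dense} is in force.

Fix a $(2^{\aleph_0})^+$-saturated model $M\prec K$, and independent generic
elements $g_1,g_2,\dots$ of $G$ over $M$.  By Lemma~\ref{LP}, they are also
algebraically independent Zariski generic points of $H$ over $M$.  Put
\[
L:=M(g_1,g_2,\dots)^{\alg},
\]
where the closure is the field theoretic one.

By a {\em subfield} we shall always mean an algebraically closed subfield of
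$L$ which contains $M$ and has finite transcendence degree over it.  For
subfields $A$ and $B$, we write $AB$ for the algebraic closure of their
compositum.  For $P\supseteq M$, we define $\rk(A/P)$ and $\dim(A/P)$ using
any transcendence basis of $A$ over $M$.  We omit $P$ when $P=M$.

\begin{lemma}\label{tight_char}
Every subfield $A$ satisfies $\rk A\geq\delta\dim A$.  Equality holds if and
only if
\begin{equation}\tag{$\star$}\label{star}
\rk(A/P)\leq\delta\dim(A/P)\quad\text{for all }P\supseteq M.
\end{equation}
\end{lemma}

\begin{proof}
Choose $m$ with $A\subseteq F:=M(g_1,\dots,g_m)^{\alg}$.  We have
$\rk F=\delta\dim F$, and $\rk(F/A)\leq\delta\dim(F/A)$ by Lemma~\ref{LP}.
Subtracting gives the inequality.  In particular, \eqref{star} implies
equality.

Conversely, suppose equality holds, so that $\rk(F/A)=\delta\dim(F/A)$.  Given
$P$, we may move it over $A$ to make it independent from $F$ over $A$.  Then
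\[
\rk(A/P)+\rk(F/A)=\rk(F/P)\leq\delta\dim(F/P)
\leq\delta\dim(A/P)+\delta\dim(F/A),
\]
and \eqref{star} follows.
\end{proof}

\begin{definition}
A subfield $A$ is {\em tight} if $\rk A=\delta\dim A$.
\end{definition}

For example, any finitely many of the $g_i$ generate a tight subfield.

\begin{proposition}\label{lattice}
If $A$ and $B$ are tight, then so are $AB$ and $A\cap B$.
\end{proposition}

\begin{proof}
By \eqref{star}, $\rk(AB)=\rk A+\rk(B/A)\leq\delta\dim(AB)$.  So $AB$ is
tight, and $\rk(B/A)=\delta\dim(B/A)$.

Let $C:=A\cap B$.  Call a set $P\supseteq C$ {\em admissible} if
$\rk(AB/P)=\delta\dim(AB/P)$.  The set $AB$ is admissible, so we may choose an
admissible $P$ with $\dim(AB/P)$ maximal.  Write
$\rk(AB/P)=\rk(A/P)+\rk(B/AP)$ and apply \eqref{star} to both terms.  This
shows that $\rk(A/P)=\delta\dim(A/P)$.

Let $P'$ have the same type as $P$ over $A$, and be independent from $B$ over
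$A$.  Then $P'\supseteq C$ and $\rk(B/AP')=\rk(B/A)=\delta\dim(B/A)$.  By
\eqref{star}, this forces $\dim(B/AP')=\dim(B/A)$.  So $P'$ is admissible, and
\[
\dim(AB/P')=\dim(A/P)+\dim(B/A).
\]
By maximality, $\dim(B/AP)=\dim(B/A)$.  In other words, $P$ is algebraically
independent from $AB$ over $A$.  By symmetry, the same holds over $B$.

Hence the locus over $AB$ of any finite tuple from $P$ is defined over $A$ and
also over $B$.  Its smallest field of definition therefore lies in $C$, and so
$P$ is algebraically independent from $AB$ over $C$.  Now
\[
\delta\dim(AB/C)=\delta\dim(AB/P)=\rk(AB/P)\leq\rk(AB/C).
\]
Subtracting from $\rk(AB)=\delta\dim(AB)$ gives $\rk C\leq\delta\dim C$.
\end{proof}

So every finite tuple $y$ from $L$ lies in a smallest tight subfield
$\hull{y}$, which we call its {\em hull}.  Put
\[
\varphi(y):=\dim\hull{y}.
\]
We have $\hull{y,z}=\hull{y}\hull{z}$, and $\hull{z}\subseteq\hull{y}$
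whenever $z$ is algebraic over $M(y)$.  Consequently $\varphi$ is subadditive.
More generally, if $w$ is algebraic over both $M(y)$ and $M(z)$, then
\begin{equation}\label{submodular}
\varphi(y,z)+\varphi(w)\leq\varphi(y)+\varphi(z).
\end{equation}

The hull of $y$ can be computed inside any tight subfield containing $y$, and
tightness of a subfield depends only on its type over $M$.  So an
$M$-elementary bijection between tight subfields preserves hulls and
$\varphi$.

As $G$ is connected, it has a unique generic type over $M$.  Hence any
permutation of the $g_i$ extends to an $M$-elementary automorphism of $L$.
For each $t\in G(M)$, so does the map $g_i\mapsto tg_i$.  We fix such an
extension $\tau_t$.  All these automorphisms preserve hulls and $\varphi$.

We say that $y_1,\dots,y_m$ are {\em free} if their hulls are algebraically
independent over $M$, that is, if
$\varphi(y_1,\dots,y_m)=\sum_i\varphi(y_i)$.  The hulls are then also
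independent over $M$, since they and their compositum are tight.  Tuples
algebraic over $M$ and pairwise disjoint sets of the $g_i$ are free.

The next two inequalities are familiar for entropy, where the second goes back
to Kaimanovich and Vershik \cite{KV}.

\begin{lemma}\label{sums}
Let $x,y,z\in L$.
\begin{enumerate}[(a)]
\item If $x,y$ are free, then $\varphi(x\pm y)\geq\varphi(y)$.
\item If $x,y,z$ are free, then
$\varphi(x+y+z)+\varphi(y)\leq\varphi(x+y)+\varphi(y+z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $\varphi(x)+\varphi(y)=\varphi(x,x\pm y)\leq\varphi(x)+\varphi(x\pm y)$.
For (b), apply \eqref{submodular} to the tuples $(x+y,z)$ and $(x,y+z)$, with
$w=x+y+z$.  This gives
\[
\varphi(x,y,z)+\varphi(x+y+z)\leq
\varphi(x+y)+\varphi(z)+\varphi(x)+\varphi(y+z).
\]
Now cancel $\varphi(x)+\varphi(z)$.
\end{proof}

\begin{definition}
A regular function $f\in M[H]$ is {\em bounded} if
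$\varphi\bigl(f(g_1)+\dots+f(g_m)\bigr)$ is bounded independently of $m$.
\end{definition}

By subadditivity, the bounded functions form an $M$-subspace of $M[H]$.
Applying $\tau_t$, we see that it is stable under left translation by $G(M)$.

\begin{proposition}\label{bounded_full}
If some nonconstant regular function on $H$ is bounded, then $G=H$.
\end{proposition}

The proof uses two facts.  We apply the first both in $K$ and in its reduct to
the pure field, where connected definable subgroups are Zariski closed.

\begin{fact}[{Ziegler \cite{Zi}}]\label{stabilizer}
Work in a theory of finite Morley rank.  Let $a$ and $b$ lie in an abelian
group definable over a model $M$, and suppose that $a$, $b$, $a+b$ are pairwise
independent over $M$.  Then the stabilizer of $\tp(a/M)$ is a connected
$M$-definable subgroup, and $a$ is generic in an $M$-definable coset of it.
\end{fact}

The second is Hrushovski's abelian group configuration theorem, for
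algebraically closed fields.

\begin{fact}[{\cite[Theorem C.2]{BHM}, \cite[Theorem 3.3]{BaBr}}]\label{configuration}
Let $A_I$, for $\emptyset\neq I\subseteq\{1,2,3\}$, be subfields of the same
dimension $e$, pairwise algebraically independent over $M$.  Suppose that the
compositum of three distinct $A_I$ has dimension $2e$ when one index set is the
disjoint union of the other two, and dimension $3e$ otherwise.  Then there are
a connected commutative algebraic group $J$ over $M$, and generic points
$a_1,a_2\in J$, such that
\[
A_1=M(a_1)^{\alg},\qquad A_2=M(a_2)^{\alg},\qquad A_{12}=M(a_1+a_2)^{\alg}.
\]
\end{fact}

\begin{proof}[Proof of Proposition~\ref{bounded_full}]
Choose a regular semisimple element $\gamma\in G(M)$, and let
$T:=C_H^\circ(\gamma)$.  By Corollary~\ref{centralizers}, $\Theta:=G\cap T$ is
Zariski dense in the maximal torus $T$.

The left $G(M)$-translates of our function span a finite dimensional space of
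bounded functions.  By density this space is an $H(M)$-module, and it is
nontrivial.  So it contains a function $f\neq0$ with
\[
f(tg)=\lambda(t)f(g)\qquad(t\in T,\ g\in H)
\]
for some nontrivial character $\lambda$ of $T$.  In particular, $f$ is
nonconstant.

By Lemma~\ref{sums}(a), $\varphi(f(g_1)+\dots+f(g_m))$ is nondecreasing in
$m$.  So it takes a constant value $e$ for $m\geq m_0$.  Let $u_1,u_2,u_3$ be
the sums of $f(g_i)$ over three disjoint blocks of $m_0$ indices.  They are
free, and none of them lies in $M$.  Put $u_I:=\sum_{i\in I}u_i$ and
$A_I:=\hull{u_I}$.

Each $A_I$ has dimension $e$, and $A_1A_2A_3$ has dimension $3e$.  The hull of
a tuple depends only on its $\mathbb{Q}$-linear span.  Three distinct $u_I$
span the same space as $u_1,u_2,u_3$, unless one index set is the disjoint
union of the other two, and any two distinct $u_I$ extend to such a spanning
triple.  So Fact~\ref{configuration} applies, and gives $J$, $a_1$ and $a_2$.
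Write $a:=a_1$ and $u:=u_1$.

\begin{claim}\label{claim_pi}
There is an algebraic homomorphism $\pi:J\to(K,+)$ over $M$ with
$u-\pi(a)\in M$.
\end{claim}

The points $(a_1,u_1)$, $(a_2,u_2)$ of $J\times K$ and their sum generate
$A_1$, $A_2$ and $A_{12}$ up to algebraic closure.  By Fact~\ref{stabilizer} in
the pure field, $(a,u)$ is generic in a coset, defined over $M$, of a connected
closed subgroup of dimension $e=\dim J$.  This subgroup projects onto $J$ with
finite kernel.  The kernel is trivial because $(K,+)$ is torsion free.  So the
subgroup is the graph of the required homomorphism, proving the claim.

\smallskip

Let $U$ be the maximal unipotent subgroup of $J$.  It is a vector group over
$M$, and $S:=J/U$ is semiabelian.  Let $\psi:J\to S$ be the quotient map.

\begin{claim}\label{claim_c}
There are $t,t'\in\Theta(M)$ such that $c:=\tau_t(a)-\tau_{t'}(a)$ satisfies
$\psi(c)\in S(M)$ and $\pi(c)\notin M$.
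\end{claim}

Let $t\in\Theta(M)$.  As $\tau_t(u_I)=\lambda(t)u_I$, the automorphism $\tau_t$
preserves each $A_I$.  It also acts on $J(L)$ as a group automorphism.  So
Fact~\ref{stabilizer} applies, in the pure field, to $(a_1,\tau_ta_1)$ and
$(a_2,\tau_ta_2)$.  Thus $(a,\tau_ta)$ lies in a coset, defined over $M$, of a
connected closed subgroup $\Gamma_t\leq J\times J$ whose first projection is an
isogeny.

Let $\Sigma_t$ be the image of $\Gamma_t$ in $S\times S$.  The identity
component of $\Gamma_t\cap(U\times J)$ is isogenous to $U$.  So it is
unipotent, and has trivial image in $S\times S$.  Therefore
$\Sigma_t\cap(0\times S)$ is finite.

A connected closed subgroup of the semiabelian variety $S\times S$ is the
Zariski closure of its torsion points, and $S\times S$ has countably many
torsion points.  So there are at most $2^{\aleph_0}$ possibilities for
$\Sigma_t$.  On the other hand, $\lambda(\Theta)$ is an infinite
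$M$-definable set, so $\lambda(\Theta(M))$ has more than $2^{\aleph_0}$
elements by saturation.  Choose $t$ and $t'$ with $\Sigma_t=\Sigma_{t'}$ and
$\lambda(t)\neq\lambda(t')$.

Then $(0,\psi(c))$ lies in a coset of $\Sigma_t$ defined over $M$.  That coset
meets $0\times S$ in a finite set, so $\psi(c)\in S(M)$.  By
Claim~\ref{claim_pi},
\[
\pi(c)=\tau_t(u)-\tau_{t'}(u)=\bigl(\lambda(t)-\lambda(t')\bigr)u\notin M.
\]
This proves the claim.

\smallskip

We now return to the full structure.  The subfields $A_1$, $A_2$, $A_{12}$ are
pairwise independent over $M$, by tightness.  By Fact~\ref{stabilizer}, $a$ is
generic in an $M$-definable coset of the connected definable group
$\Lambda\leq J$ which stabilizes $\tp(a/M)$.

\begin{claim}\label{claim_line}
$\Lambda$ contains a one dimensional $K$-subspace $\ell$ of $U$ defined over $M$.
\end{claim}

Both $\tau_t(a)$ and $\tau_{t'}(a)$ realize $\tp(a/M)$, so $c\in\Lambda$.  As
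$c\notin J(M)$, there is a realization $c'\neq c$ of $\tp(c/M)$.  Then
$c'\in\Lambda$ and $\psi(c')=\psi(c)$.  So $\Lambda\cap U\neq0$.  By
Fact~\ref{additive}, $\Lambda\cap U$ is a $K$-subspace of $U$.  It is
$M$-definable, so it has a nonzero $M$-point, and the claim follows.

\smallskip

Let $z$ be generic in $\ell$ over $Ma$.  Then $a+z$ realizes $\tp(a/M)$.  So
it inherits \eqref{star} from $A_1$, and
\[
\rk K=\rk(a+z/Ma)\leq\delta\dim(a+z/Ma)=\delta.
\]
Hence $\rk G=\delta d\geq\rk H$, and $G$ has finite index in $H$.  As $H$ is
generated by divisible subgroups, $G=H$.
\end{proof}

\section{Groups with few weights}\label{sec:weights}

It remains to find a bounded function.  We keep the notation of the previous
section, and add one assumption.

\begin{hypothesis}\label{few_hypothesis}
$G$ and $H$ satisfy Hypothesis~\ref{dense}, and $H$ is simply connected.
\end{hypothesis}

As before, we fix a maximal torus $T$ defined over $M$ in which
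$\Theta:=G\cap T$ is Zariski dense.  Let $\kappa:H\to K^r$ be the map given by
the $r$ fundamental characters.

\begin{fact}[{Steinberg \cite{St65}}]\label{steinberg}
The coordinates of $\kappa$ freely generate the algebra of regular class
functions on $H$.  The differential of $\kappa$ has rank $r$ at every regular
element of $H$.
\end{fact}

\begin{lemma}\label{class_tight}
For every $t\in G(M)$, the subfield $M(\kappa(tg_1))^{\alg}$ is tight, of
dimension $r$.
\end{lemma}

\begin{proof}
Applying $\tau_t$, we may take $t=1$.  Write $g:=g_1$.  This element is Zariski
generic, so it is regular and $\dim(\kappa(g)/M)=r$.  Let $b$ be generic in $G$
over $Mg$, and put $g':=g^b$.  Then $g'$ is generic in $G$ over $M$, and
$\kappa(g')=\kappa(g)$.  By Corollary~\ref{centralizers},
\[
\rk(g'/M\kappa(g'))\geq\rk(g'/Mg)\geq\rk G-\rk C_G(g)=\delta(d-r).
\]
So $\rk(\kappa(g)/M)=\rk(\kappa(g')/M)\leq\delta r$.
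\end{proof}

The next lemma extends a computation made for $\SL_n$ in \cite{He11,GH}.  The
cyclic permutation matrix used there is replaced by a Coxeter element.

\begin{lemma}\label{independent_classes}
For all $(t_1,\dots,t_h)$ in a nonempty open subset of $T^h$, the map
\[
H\to K^{rh},\qquad g\mapsto\bigl(\kappa(t_1g),\dots,\kappa(t_hg)\bigr)
\]
is dominant.
\end{lemma}

\begin{fact}[{Kostant \cite{Ko59}}]\label{coxeter}
A Coxeter element of the Weyl group fixes no nonzero vector of
$\operatorname{Lie}T$.  It permutes the roots in $r$ orbits, each of size $h$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{independent_classes}]
Identify each tangent space of $H$ with $\mathfrak{h}:=\operatorname{Lie}H$ by
left translation.  For $x\in H$, let $\mathfrak{c}(x)$ be the fixed space of
$\Ad(x)$.  Its dimension is at least $r$, with equality exactly when $x$ is
regular.

The tangent space to the conjugacy class of $x$ is the image of
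$\Ad(x^{-1})-1$.  This is the orthogonal space $\mathfrak{c}(x)^\perp$ for the
Killing form, and it lies in $\ker d\kappa_x$.  When $x$ is regular,
Fact~\ref{steinberg} therefore gives $\ker d\kappa_x=\mathfrak{c}(x)^\perp$.
So our map is dominant provided that, for some $g$, all the $t_ig$ are regular
and $\sum_i\mathfrak{c}(t_ig)$ has dimension $rh$.

Let $w\in N_H(T)$ represent a Coxeter element.  For each of its orbits $O$ on
the roots, $\Ad(w)$ permutes the root spaces $\mathfrak{h}_\alpha$ with
$\alpha\in O$ cyclically.  So it fixes at most a line in their sum, and a
nonzero fixed vector has a nonzero component in each of them.  By
Fact~\ref{coxeter}, and since $\dim\mathfrak{c}(w)\geq r$, every orbit does
contribute a fixed vector
\[
v_O=\sum_{\alpha\in O}v_\alpha,\qquad 0\neq v_\alpha\in\mathfrak{h}_\alpha,
\]
and these $r$ vectors form a basis of $\mathfrak{c}(w)$.  In particular $w$ is
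regular.

By Fact~\ref{coxeter}, $s\mapsto sws^{-1}w^{-1}$ is an isogeny of $T$.  If
$t_i$ is the image of $s_i$, then $t_iw=s_iws_i^{-1}$ is regular, and
$\mathfrak{c}(t_iw)$ is spanned by the vectors
\[
\Ad(s_i)v_O=\sum_{\alpha\in O}\alpha(s_i)v_\alpha.
\]
Distinct characters are linearly independent.  So, for $(s_1,\dots,s_h)$ in a
nonempty open subset of $T^h$, the $h\times h$ matrix
$(\alpha(s_i))_{\alpha\in O,\,i\leq h}$ is invertible for every $O$.  Then
$\sum_i\mathfrak{c}(t_iw)$ is the sum of all the root spaces, which has
dimension $rh$.  The image of this open set under the isogeny contains the
open set we want.
\end{proof}

We can now prove the result used in Section~\ref{sec:linear}.

\begin{theorem}\label{few_weights}
Assume Hypothesis~\ref{few_hypothesis}.  Suppose that $H$ has a nontrivial
representation $\rho$ with $N\leq2h-2$ distinct weights.  Then $G=H$.
\end{theorem}

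\begin{proof}
We may take $\rho$ to be defined over $M$.  Its character $\chi:=\tr\rho$ is
nonconstant.  The linear span of $\rho(T)$ has dimension $N$, with the
projections onto the weight spaces as a basis.

As $\Theta(M)$ is dense in $T$, we may choose $t_0,\dots,t_{2h-2}\in\Theta(M)$
so that
\begin{itemize}
\item $\rho(t_1),\dots,\rho(t_N)$ is a basis of this span, and
\item the tuples $(t_0,t_1,\dots,t_{h-1})$ and $(t_0,t_h,\dots,t_{2h-2})$ both
lie in the open set of Lemma~\ref{independent_classes}.
\end{itemize}
Then $\rho(t_0)=\sum_{i=1}^{2h-2}e_i\rho(t_i)$ for some $e_i\in M$.  Put
\[
x_j:=\chi(t_0g_j),\qquad
y:=-\sum_{i=1}^{h-1}e_i\chi(t_ig_1),\qquad
y':=\sum_{i=h}^{2h-2}e_i\chi(t_ig_1),
\]
so that $x_1+y=y'$.

\begin{claim}\label{claim_free}
The pair $x_1,y$ is free, and $\varphi(x_1+y)=\varphi(y)$.
\end{claim}

Let $Y_i:=M(\kappa(t_ig_1))^{\alg}$.  By Fact~\ref{steinberg},
Lemma~\ref{class_tight} and Proposition~\ref{lattice},
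\[
\hull{x_1}\subseteq Y_0,\qquad
\hull{y}\subseteq Y_1\cdots Y_{h-1},\qquad
\hull{y'}\subseteq Y_h\cdots Y_{2h-2}.
\]
As $g_1$ is Zariski generic over $M$, the choice of the $t_i$ makes $Y_0$
algebraically independent from each of the two composita.  So $x_1,y$ are free,
and so are $x_1,y'$.  Two applications of Lemma~\ref{sums}(a) give
\[
\varphi(y)\leq\varphi(x_1+y)=\varphi(y')\leq\varphi(x_1-y')=\varphi(y),
\]
which proves the claim.

\begin{claim}\label{claim_copies}
$\varphi(x_j+y)=\varphi(y)$ for all $j\geq2$.
\end{claim}

Exchanging $g_1$ and $g_j$ gives an $M$-elementary bijection
$\hull{x_1}\to\hull{x_j}$ which sends $x_1$ to $x_j$.  Both fields are
independent from $\hull{y}$ over $M$, the first by Claim~\ref{claim_free}, and
the second because $y\in M(g_1)$.  Types over a model are stationary, so the
union of this bijection with the identity on $\hull{y}$ is elementary.  It
extends to an elementary bijection between the tight subfields
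$\hull{x_1}\hull{y}$ and $\hull{x_j}\hull{y}$.  Hence
$\varphi(x_j+y)=\varphi(x_1+y)$, proving the claim.

\smallskip

Let $s_m:=x_2+\dots+x_m$ for $m\geq2$.  The elements $s_m$, $y$, $x_{m+1}$ are
free, since they involve disjoint sets of the $g_i$.  By Lemma~\ref{sums}(b)
and Claim~\ref{claim_copies},
\[
\varphi(s_{m+1}+y)\leq\varphi(s_m+y)+\varphi(y+x_{m+1})-\varphi(y)
=\varphi(s_m+y).
\]
By induction and Lemma~\ref{sums}(a), we get
$\varphi(s_m)\leq\varphi(s_m+y)\leq\varphi(y)$ for all $m$.  So the
nonconstant function $g\mapsto\chi(t_0g)$ is bounded, and $G=H$ by
Proposition~\ref{bounded_full}.
\end{proof}

The bound on $N$ served only to split the relation among the traces into two
halves, each free from $x_1$.  In types $F_4$, $E_6$, $E_7$ and $E_8$, the
least values of $N$ are $25$, $27$, $56$ and $241$, while $2h-2$ is $22$, $22$,
$34$ and $58$.  Proposition~\ref{bounded_full} holds in every type, so
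closing the characteristic zero problem is a matter of proving the following.

\begin{conjecture}
Under Hypothesis~\ref{dense}, with $H$ of type $F_4$, $E_6$, $E_7$ or $E_8$,
some nonconstant regular function on $H$ is bounded.
\end{conjecture}

\small
\begin{thebibliography}{99}

\bibitem{BHMW}
A.~Baudisch, M.~Hils, A.~Martin-Pizarro and F.~O. Wagner,
\emph{Die b\"ose Farbe}, J. Inst. Math. Jussieu \textbf{8} (2009), 415--443.

\bibitem{BaBr}
M.~Bays and E.~Breuillard,
\emph{Projective geometries arising from Elekes--Szab\'o problems},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021); arXiv:1806.03422.

\bibitem{BHM}
M.~Bays, M.~Hils and R.~Moosa,
\emph{Model theory of compact complex manifolds with an automorphism},
Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1502.06521.

\bibitem{BB}
A.~Borovik and J.~Burdges,
\emph{Definably linear groups of finite Morley rank}, arXiv:0801.3958.

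\bibitem{DW}
A.~Deloro and J.~Wiscons,
\emph{The geometry of involutions in ranked groups with a TI-subgroup},
Bull. Lond. Math. Soc. \textbf{52} (2020); arXiv:1901.04453.

\bibitem{GH}
N.~Gill and H.~A. Helfgott,
\emph{Growth of small generating sets in $\SL_n(\mathbb{Z}/p\mathbb{Z})$},
Int. Math. Res. Not. (2011); arXiv:1002.1605.

\bibitem{He11}
H.~A. Helfgott, \emph{Growth in $\SL_3(\mathbb{Z}/p\mathbb{Z})$},
J. Eur. Math. Soc. \textbf{13} (2011), 761--851.

\bibitem{Hr13}
E.~Hrushovski, \emph{On pseudo-finite dimensions},
Notre Dame J. Form. Log. \textbf{54} (2013), 463--495.

\bibitem{HW}
E.~Hrushovski and F.~O. Wagner, \emph{Counting and dimensions},
Model theory with applications to algebra and analysis, vol.~2,
Cambridge Univ. Press, 2008, 161--176.

\bibitem{KV}
V.~A. Kaimanovich and A.~M. Vershik,
\emph{Random walks on discrete groups: boundary and entropy},
Ann. Probab. \textbf{11} (1983), 457--490.

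\bibitem{Ko59}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti
numbers of a complex simple Lie group},
Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{LP}
M.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups},
J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem{Mu04}
Y.~Mustafin, \emph{Structure des groupes lin\'eaires d\'efinissables dans un
corps de rang de Morley fini}, J. Algebra \textbf{281} (2004), 753--773.

\bibitem{MP06}
Y.~Mustafin and B.~Poizat,
\emph{Sous-groupes superstables de $\SL_2(K)$ et de $\mathrm{PSL}_2(K)$},
J. Algebra \textbf{297} (2006), 155--167.

\bibitem{Po01}
B.~Poizat, \emph{Quelques modestes remarques \`a propos d'une cons\'equence
inattendue d'un r\'esultat surprenant de Monsieur Frank Olaf Wagner},
J. Symbolic Logic \textbf{66} (2001), 1637--1646.

\bibitem{PoSG}
B.~Poizat, \emph{Stable groups}, Math. Surveys Monogr. \textbf{87},
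Amer. Math. Soc., 2001.

\bibitem{St65}
R.~Steinberg, \emph{Regular elements of semisimple algebraic groups},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\bibitem{Tent}
K.~Tent, \emph{From the Cherlin--Zilber Conjecture via sharply $2$-transitive
groups to the Burnside problem}, arXiv:2606.18207.

\bibitem{Zi}
M.~Ziegler, \emph{A note on generic types}, arXiv:math/0608433.

\end{thebibliography}

\end{document}
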